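\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\mb}{\mathbf}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hf}{\tfrac12}

\title{Distributed Interference Cancellation by Arithmetic Progressions: A Short Proof for the Doubly-Dirty MAC with Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the doubly-dirty Gaussian multiple access channel, each of two transmitters knows one of two additive interferences. Wang determined its capacity region to within $(3,1.5)$ bits when the transmitters can confer, and to within $(1,0.5)$ bits when they cannot. We give a short, self-contained proof of both results, and improve the first gap to $(2.5,1.5)$ bits. A single random code, whose bins are arithmetic progressions with a common step, replaces the three-layer lattice scheme. Its analysis uses only second moments and union bounds. We also repair a step in the original converse.
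\end{abstract}

\section{Introduction}
A transmitter that knows an interfering signal in advance can code around it. On a point-to-point Gaussian channel such interference costs no rate at all, as Costa \cite{Costa} showed using the binning method of Gelfand and Pinsker \cite{GP}. The problem is harder when two transmitters each know only part of the interference, because their separate precodings must remain useful after the channel has added them.

We study the doubly-dirty multiple access channel (MAC)
\begin{align*}
y=x_1+x_2+s_1+s_2+z,
\end{align*}
where $s_i\sim\mathcal N(0,Q_i)$ and $z\sim\mathcal N(0,1)$ are white and independent of each other and of the messages. Transmitter $i$ (Tx$i$) has a uniform message $w_i$ of rate $R_i$, knows the whole sequence of $s_i$, and has average power $P_i$. The two messages are independent. We label the users so that $P_1\ge P_2$, and assume $P_1>0$. The transmitters may confer interactively \cite{Willems} over noiseless links of capacities $C_{12}$ (Tx1 to Tx2) and $C_{21}$ (Tx2 to Tx1). Achievability refers to vanishing average error probability, and limits of achievable rate pairs count as achievable.

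Philosof {\it et al.} \cite{PZEK} treated infinitely strong interferences without cooperation. They showed that lattice strategies are nearly optimal there, while Gaussian random binning fails. Wang \cite{Wang} obtained a constant gap for all interference powers and link capacities. His scheme superimposes a modulo-lattice layer, a quantized cooperation layer and a dirty-paper layer. It draws on good high-dimensional lattices, dithering, Costa's theorem, the worst-case property of Gaussian noise and rate-distortion theory, and combines the layers by Fourier--Motzkin elimination. We know of no other proof of the result with cooperation. Without cooperation, the layered scheme was extended to $K$ users in \cite{WangK}, and Zhu and Gastpar \cite{ZG} derived further rates from nested lattices.

\subsection*{Main Contribution}
We prove Wang's theorem with one codebook and one decoder. There is no message splitting or power splitting, and no coding theorem or lattice theorem is quoted. The proof rests on two observations.

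First, the bins need not be cosets of a lattice. Arithmetic progressions on a torus, with random starting points and one common random step, are enough. The points of such a progression are pairwise independent, which is all that the encoders need. Two progressions of lengths $K_1$ and $K_2$ have fewer than $K_1+K_2$ distinct sums, which is all the structure that the decoder needs.

Second, cooperation needs no layer of its own. Tx2 has Tx1 transmit a coarse version of its precoded signal, and transmits the remainder itself. The same code then works as if Tx2 had about $2^{2C_{21}}$ times its power.

The main result is Theorem~\ref{thm:coop}. The by-product of \cite{Wang} for the case without cooperation is Theorem~\ref{thm:no}, whose gap analysis is not needed for the main result. Our inner regions differ from Wang's, and we do not claim that they contain his. Our outer regions are his, except that one bound is relaxed by at most half a bit, because as printed it fails for interactive conferences (Remark~\ref{rem:fix}). Since this only enlarges the outer region, our gaps also hold against the region printed in \cite{Wang}.

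Several ingredients are borrowed. Bins with a small sumset go back to K\"orner and Marton \cite{KM}, and for this channel to \cite{PZEK,PZ}. Closest to our code are the random coset codes of Padakandla and Pradhan \cite{PP} and the quasi-group codes of \cite{HSP}, both for finite alphabets; see also the simplified lattice constructions in \cite{OE}. Pairwise independence along a random progression is the device of two-point sampling \cite{CG}. The scaling at Tx2 is a form of the inflation factor of \cite{Costa,ESZ}. Relaying a quantized precoded signal through Tx1 is Wang's idea. Our converse follows his, which follows \cite{PZ}, up to the repaired step.

\subsection*{Notations}
The block length is $N$, boldface letters are $N$-vectors, logarithms are binary, and $\log^+=\max\{0,\log\}$. The ball of power $P$ is $\B(P)=\{\mb x\in\mathbb R^N:|\mb x|^2\le NP\}$. We write
\begin{gather*}
c=C_{21},\qquad d=1+P_2,\\
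S=1+P_1+P_2,\qquad S_*=1+\big(\sqrt{P_1}+\sqrt{P_2}\big)^2.
\end{gather*}
A bound with $Q_2$ in a denominator is void if $Q_2=0$.

Each region below consists of the nonnegative pairs obeying upper bounds on $R_2$ and $R_1+R_2$. An inner region is \emph{within $(g_1,g_2)$ bits} of an outer region if its largest sum rate falls short by at most $g_1$, and its largest $R_2$ by at most $g_2$. In that case, for each $(R_1,R_2)$ in the outer region, the inner region contains $(\max\{R_1-g_1,0\},\max\{R_2-g_2,0\})$. Indeed, the sum of these two coordinates either equals the second one or is at most $R_1+R_2-g_1$.

\section{Without Cooperation}
We first take $C_{12}=C_{21}=0$. The code and its error analysis are reused in Section~\ref{sec:coop}.

\subsection{Main Result}

\begin{lemma}[Outer Bounds Without Cooperation]\label{lem:outno}
Every achievable pair satisfies
\begin{align*}
R_1+R_2&\le\hf\log S,\\
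R_1+R_2&\le\hf\log(1+S/Q_2)+\hf\log d,\\
R_2&\le\hf\log d.
\end{align*}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:conv}.
\end{proof}

\begin{lemma}[Achievable Rate Without Cooperation]\label{lem:inno}
Fix any $D>0$, and put $\nu=1+(\sqrt D-\sqrt{P_2})^2$, $W=D$ and $T=Q_2+d$. A nonnegative pair is achievable if
\begin{align}
R_1+R_2&\le\hf\log^+\max\Big\{\frac{\min\{P_1,W\}}{\nu},\ \frac{P_1W}{\nu T}\Big\},\label{eq:sum}\\
R_2&\le\hf\log^+\frac{\min\{P_1,W\}}{\nu}.\label{eq:two}
\end{align}
\end{lemma}
\begin{proof}
The code is given in Section~\ref{sec:code}.
\end{proof}

\begin{theorem}[Constant Gap to Optimality]\label{thm:no}
For a suitable $D$, the region of Lemma~\ref{lem:inno} is within $(1,0.5)$ bits of the region of Lemma~\ref{lem:outno}.
\end{theorem}
\begin{proof}
The two regions are compared in Appendix~\ref{app:gapno}.
\end{proof}

\subsection{Achievability}\label{sec:code}
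Let $\TT=(\mathbb R/L\mathbb Z)^N$, with uniform probability measure $\mu$. Choose $L=L(N)$ so large that all balls used below lie in $(-L/2,L/2)^N$, and regard them also as subsets of $\TT$. Then $\mu(\B(P))=\kappa P^{N/2}$ with a common constant $\kappa$. Expressions involving points of $\TT$ are read modulo $L$.

\begin{claim}\label{cl:basic}
(a) Let $\mb v,\mb g$ be independent and uniform on $\TT$. The progression $\mb v+j\mb g$, $1\le j\le K$, misses a given measurable set $\A$ with probability at most $1/(K\mu(\A))$.

(b) Let $\mb x\in\B(P)$ be independent of $\mb n\sim\mathcal N(\mb 0,\sigma^2I_N)$. For each $\epsilon>0$, we have $\mb x+\mb n\in\B(P+\sigma^2+\epsilon)$ with probability tending to one as $N\to\infty$.
\end{claim}
\begin{proof}
Both parts are instances of Chebyshev's inequality; see Appendix~\ref{app:claims}.
\end{proof}

Let user $i$ have $M_i=\lceil2^{NR_i}\rceil$ messages. Draw a step $\mb g$, and a starting point $\mb v_i(w_i)$ for every message of each user, all independently and uniformly from $\TT$. The \emph{bin} of $w_i$ is
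\begin{align*}
\{\mb v_i(w_i)+j\mb g:\ 1\le j\le K_i\},
\end{align*}
where $K_1=\lceil N/\mu(\B(P_1))\rceil$ and $K_2=\lceil N/\mu(\B(W))\rceil$. Fix the transmitted pair $(w_1,w_2)$. Probabilities below are over the codebook, the interferences and the noise.

{\flushleft\it Encoding}\par
Each transmitter takes the first point $\mb u_i$ of its bin such that, respectively,
\begin{align*}
\mb x_1:=\mb u_1-\mb s_1\in\B(P_1),\qquad \mb e:=\mb u_2-\mb s_2\in\B(D).
\end{align*}
If there is no such point, it sets $\mb x_1=\mb 0$ or $\mb e=\mb 0$. By Claim~\ref{cl:basic}(a), each failure has probability at most $1/N$. Tx1 sends $\mb x_1$, and Tx2 sends $\mb x_2=\beta\mb e$ with $\beta=\sqrt{P_2/D}$. The power constraints hold for every realization. When both encoders succeed,
\begin{align}
\mb y-\mb u_1&=\mb x_2+\mb s_2+\mb z,\label{eq:res1}\\
\mb y-\mb u_1-\mb u_2&=(\beta-1)\mb e+\mb z.\label{eq:res2}
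\end{align}

{\flushleft\it Decoding}\par
Fix $\epsilon>0$. A pair $(w_1',w_2')$ \emph{passes} if its bins contain points $\mb u_1',\mb u_2'$ with
\begin{align}
\mb y-\mb u_1'\in\B(T+\epsilon),\qquad \mb y-\mb u_1'-\mb u_2'\in\B(\nu+\epsilon).\label{eq:test}
\end{align}
The receiver outputs any pair that passes.

{\flushleft 1) The transmitted pair}:
The vectors $\mb e$ and $\mb x_2$ are functions of $(\mb v_2(w_2)-\mb s_2,\mb g)$. This pair is independent of $(\mb s_2,\mb z)$, because $\mb v_2(w_2)$ is uniform. Applying Claim~\ref{cl:basic}(b) to the right sides of \eqref{eq:res1} and \eqref{eq:res2} shows that $(w_1,w_2)$ passes with probability tending to one.

{\flushleft 2) Any wrong pair}:
At least one of its starting points was not used in forming $\mb y$. Hence $\mb v_1(w_1')+\mb v_2(w_2')$ is uniform and independent of $(\mb y,\mb g)$. The second test in \eqref{eq:test} depends on the positions $j_1,j_2$ in the bins only through $j_1+j_2$, which takes fewer than $K_1+K_2$ values. So the pair passes with probability at most
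\begin{align*}
p:=(K_1+K_2)\,\mu(\B(\nu+\epsilon))\le4N\Big(\frac{\nu+\epsilon}{\min\{P_1,W\}}\Big)^{N/2}.
\end{align*}

{\flushleft 3) A pair with $w_1'\ne w_1$}:
Now $\mb v_1(w_1')$ is independent of $(\mb y,\mb g,\mb v_2(w_2'))$. For fixed $j_1,j_2$, the points $\mb y-\mb u_1'$ and $\mb u_2'$ are therefore independent and uniform, and so are the two points tested in \eqref{eq:test}. Such a pair thus also passes with probability at most
\begin{align*}
q&:=K_1K_2\,\mu(\B(T+\epsilon))\,\mu(\B(\nu+\epsilon))\\
&\le4N^2\Big(\frac{(T+\epsilon)(\nu+\epsilon)}{P_1W}\Big)^{N/2}.
\end{align*}

Altogether, some wrong pair passes with probability at most
\begin{align}
(M_2-1)\,p+(M_1-1)M_2\min\{p,q\}.\label{eq:union}
\end{align}
Take rates satisfying \eqref{eq:sum} and \eqref{eq:two}, and multiply them by any factor in $(0,1)$. If $R_2=0$, the first term of \eqref{eq:union} is zero. Otherwise \eqref{eq:two} holds strictly with $\log$ in place of $\log^+$, and that term tends to zero for small $\epsilon$. The second term is handled in the same way, using $R_1$ and \eqref{eq:sum}. The error probability averaged over codebooks tends to zero, so some sequence of fixed codebooks is reliable. This proves Lemma~\ref{lem:inno}.

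\begin{remark}
The bound $q$ is the usual random binning estimate, and it is the useful one when $\mb s_2$ is weak. The common step matters only in the bound $p$, which does not depend on the interference powers. One decoder enjoys both bounds, and this is why layers are unnecessary.
\end{remark}

\section{With Cooperation}\label{sec:coop}
Now let $C_{12}$ and $c=C_{21}$ be arbitrary. The link from Tx2 to Tx1 will enlarge the set that Tx2's bin has to hit. The other link is not used.

\subsection{Main Result}

\begin{lemma}[Outer Bounds With Cooperation]\label{lem:outco}
Every achievable pair satisfies
\begin{align}
R_1+R_2&\le\hf\log S_*,\label{eq:o1}\\
R_1+R_2&\le\log\big(1+\sqrt{S_*/Q_2}\big)+\hf\log d+c,\label{eq:o2}\\
R_2&\le\hf\log d+c.\label{eq:o3}
\end{align}
\end{lemma}
\begin{proof}
This is proved in Appendix~\ref{app:conv}.
\end{proof}

\begin{lemma}[Achievable Rate With Cooperation]\label{lem:inco}
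A nonnegative pair is achievable if it satisfies \eqref{eq:sum} and \eqref{eq:two} with
\begin{align*}
\nu=1+\big(\sqrt d-\sqrt{P_2}\big)^2,\quad W=2^{2c}d,\quad T=Q_2+4W.
\end{align*}
\end{lemma}
\begin{proof}
The code is given in Section~\ref{sec:codeco}.
\end{proof}

\begin{theorem}[Constant Gap to Optimality]\label{thm:coop}
For all channel parameters, the region of Lemma~\ref{lem:inco} is within $(2.5,1.5)$ bits of the region of Lemma~\ref{lem:outco}. In particular, the capacity region is determined to within $(3,1.5)$ bits.
\end{theorem}
\begin{proof}
The two regions are compared in Appendix~\ref{app:gapco}.
\end{proof}

\subsection{Achievability}\label{sec:codeco}
Keep the codebook and the decoder of Section~\ref{sec:code}, with $D=d$ and the new values of $W$ and $T$.

\begin{claim}\label{cl:balls}
There are at most $2^{Nc}$ points $\mb b_t\in\B(W)$ such that $\A=\bigcup_t(\mb b_t+\B(D))$ has volume at least $\frac14\vol\B(W)$.
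\end{claim}
\begin{proof}
Random points will do; see Appendix~\ref{app:claims}.
\end{proof}

Fix these points before drawing the codebook.

{\flushleft\it Encoding}\par
Tx2 takes the first $\mb u_2$ in its bin with $\mb u_2-\mb s_2\in\A$, and the first $t$ for which
\begin{align*}
\mb e:=\mb u_2-\mb s_2-\mb b_t\in\B(D).
\end{align*}
It sends $t$ over the link and transmits $\mb x_2=\beta\mb e$. Tx1 takes the first $\mb u_1$ in its bin with
\begin{align*}
\mb x_1:=\mb u_1-\mb s_1+\mb b_t\in\B(P_1),
\end{align*}
and transmits $\mb x_1$. On failure, Tx2 uses $(t,\mb e)=(1,\mb 0)$ and Tx1 uses $\mb x_1=\mb 0$. By Claim~\ref{cl:basic}(a), the failure probabilities are at most $4/N$ and $1/N$. The claim applies to Tx1 because $\mb v_1(w_1)$ is independent of $(\mb g,\mb s_1,t)$, so that $\mb v_1(w_1)-\mb s_1+\mb b_t$ is uniform and independent of $\mb g$.

{\flushleft\it Decoding}\par
The vector $\mb b_t$ cancels in $\mb u_1+\mb u_2$, so \eqref{eq:res2} is unchanged. Equation \eqref{eq:res1} becomes
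\begin{align*}
\mb y-\mb u_1=(\mb b_t+\mb x_2)+\mb s_2+\mb z.
\end{align*}
As before, $(t,\mb e)$ is a function of $(\mb v_2(w_2)-\mb s_2,\mb g)$ and is independent of $(\mb s_2,\mb z)$. Also $\mb b_t+\mb x_2\in\B(2W+2P_2)$, and $2W+2P_2+Q_2+1\le T$. By Claim~\ref{cl:basic}(b), the transmitted pair passes with probability tending to one. The starting points of the other messages still play no part in forming $\mb y$, so \eqref{eq:union} holds by the same argument. This proves Lemma~\ref{lem:inco}.

\begin{remark}\label{rem:fix}
In \cite{Wang}, the first term of \eqref{eq:o2} is $\hf\log(1+S_*/Q_2)$. The derivation there bounds $h(\mb y|\mb s_1)$ as if the inputs were uncorrelated with $\mb s_2$. Without cooperation the conclusion survives, by Lemma~\ref{lem:outno}. With an interactive conference it does not, as the following example shows. The example is not used in our proofs.

Let $P_2=Q_1=0$, $P_1=Q_2=Q$, $C_{12}=1$ and $c=\hf\log\frac54$. Tx1 tells Tx2 its message. Tx2 runs a Gelfand--Pinsker encoder \cite{GP,Costa} whose auxiliary $u\sim\mathcal N(0,Q)$ is jointly Gaussian with $s_2$, with correlation coefficient $\frac13$. It returns the position of the codeword in its bin, which is possible since $I(u;s_2)=\hf\log\frac98<c$. Tx1 transmits that codeword. As $Q\to\infty$, the rate
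\begin{align*}
I(u;y)-I(u;s_2)=\hf\log\frac{1+8Q/3}{1+8Q/9}-\hf\log\frac98
\end{align*}
tends to $\hf\log\frac83$, whereas the printed bound tends to $\hf\log\frac52$. Related gains from a low-rate helper appear in \cite{NEL,LWY}.
\end{remark}

\appendices
\section{Converse Proofs}\label{app:conv}
One computation serves both lemmas. We use the Hilbert norm $\|\mb a\|=(\E|\mb a|^2/N)^{1/2}$ and the maximum entropy bound $h(\mb a)\le\frac N2\log(2\pi e\|\mb a\|^2)$.

Let $w=(w_1,w_2)$, and let $t$ be everything Tx1 hears in the conference. Then $H(t)\le Nc$, the input $\mb x_1$ is a function of $(w_1,\mb s_1,t)$, and $(\mb x_1,\mb x_2,t)$ is a function of $(w,\mb s_1,\mb s_2)$. Put
\begin{align*}
\mb x=\mb x_1-\E\mb x_1,\qquad \mb n=\mb x_2+\mb z,\qquad \mb r=\mb s_2+\mb n,
\end{align*}
so that $\|\mb x\|^2\le P_1$ and $\|\mb n\|^2\le d$. By Fano's inequality, omitting $o(N)$ terms,
\begin{align}
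NR_2&\le I(w_2;\mb y,t|w_1,\mb s_1,\mb s_2)\notag\\
&\le Nc+h(\mb n)-h(\mb z)\le N(c+\hf\log d),\label{eq:c1}\\
N(R_1+R_2)&\le I(w;\mb y|\mb s_1,\mb s_2)\notag\\
&\le h(\mb x+\mb n)-h(\mb z)\le N\log\|\mb x+\mb n\|.\label{eq:c2}
\end{align}
Revealing only $\mb s_1$ to the receiver gives
\begin{align*}
N(R_1+R_2)&\le I(w,\mb s_2;\mb y|\mb s_1)-I(\mb s_2;\mb y|w,\mb s_1)\\
&\le h(\mb x+\mb r)-h(\mb z)-h(\mb s_2)\\
&\quad+h(\mb s_2|\mb y,w,\mb s_1,t)+Nc.
\end{align*}
The variables $(\mb y,w,\mb s_1,t)$ determine $\mb r$, and $\mb s_2=\mb r-\mb n$. So the last entropy is at most $h(\mb n-\lambda\mb r)$ for every real $\lambda$. With $\delta=\min_\lambda\|\mb n-\lambda\mb r\|$, we obtain
\begin{align}
R_1+R_2\le c+\hf\log\big(\delta^2\|\mb x+\mb r\|^2/Q_2\big).\label{eq:c3}
\end{align}
The product $\delta\|\mb r\|$ is the area of the parallelogram spanned by $\mb n$ and $\mb r$. This equals the area spanned by $\mb n$ and $\mb r-\mb n=\mb s_2$. Together with $\delta\le\|\mb n\|$, this gives
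\begin{align}
\delta^2\le d,\qquad \delta^2\|\mb r\|^2\le dQ_2.\label{eq:area}
\end{align}

\subsection{Proof of Lemma \ref{lem:outno}}
Here $c=0$. The vector $\mb x$ is centered and independent of $(\mb n,\mb r)$, hence orthogonal to both. Thus $\|\mb x+\mb n\|^2\le S$, and \eqref{eq:area} gives $\delta^2\|\mb x+\mb r\|^2\le d(P_1+Q_2)$. Since $P_1\le S$, the lemma follows from \eqref{eq:c1}--\eqref{eq:c3}.

\subsection{Proof of Lemma \ref{lem:outco}}
The triangle inequality gives $\|\mb x+\mb n\|^2=1+\|\mb x+\mb x_2\|^2\le S_*$. With \eqref{eq:area}, it also gives $\delta\|\mb x+\mb r\|\le\sqrt d\,(\sqrt{P_1}+\sqrt{Q_2})$. Since $P_1\le S_*$, the lemma follows from \eqref{eq:c1}--\eqref{eq:c3}.

\section{Gap Analysis}
For $D=d$, the quantity $\nu=1+(\sqrt{1+P_2}-\sqrt{P_2})^2$ decreases in $P_2$. At $P_2=0,\frac13,1$ it equals $2,\frac43,4-2\sqrt2$, respectively.

\subsection{Proof of Theorem \ref{thm:no}}\label{app:gapno}
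The outer sum rate is $\hf\log\Phi$, where $\Phi=\min\{S,d(1+S/Q_2)\}$. If $P_1\le m(Q_2+d)$, then $S\le(1+m)d+mQ_2$. Bounding a minimum by a geometric mean, we get
\begin{align*}
\Phi\le(1+m)d+\min\Big\{mQ_2,\frac{(1+m)d^2}{Q_2}\Big\}\le md\,\psi(m),
\end{align*}
where $\psi(m)=1+\frac1m+\sqrt{1+\frac1m}$ is decreasing.

{\flushleft 1) $P_1<d$}:
Take $D=\max\{1,P_2\}$. Both inner bounds are at least $\hf\log D$, while $d\le2D$ and $\Phi\le S\le2d\le4D$.

{\flushleft 2) $P_1\ge d$ and $P_2\ge1$}:
Take $D=d$. The gap in $R_2$ is at most $\hf\log\nu\le\hf$. The inner sum rate is at least $\hf\log(md/\nu)$ with $m=\max\{1,P_1/(Q_2+d)\}$, and $\nu\psi(m)\le(4-2\sqrt2)(2+\sqrt2)=4$.

{\flushleft 3) $P_1\ge d$ and $P_2<1$}:
The outer bound on $R_2$ is below $\hf$, so only the sum rate matters. The choice $D=d$ gives at least $\hf\log^+(d/\nu)\ge\hf\log\frac{3d}4$, because $\min\{d,\nu\}\le\frac43$. The choice $D=d^2/P_2$ has $D/\nu=d$, and gives at least $\hf\log\frac{dP_1}{Q_2+d}$. The better choice thus gives at least $\hf\log(md)$ with $m=\max\{\frac34,P_1/(Q_2+d)\}$, and $\psi(m)\le\psi(\frac34)<3.9$. If $P_2=0$, a sufficiently large $D$ serves as the second choice, since $D/\nu\to d$ and $3.9<4$.

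In every case the gap is at most $1$ bit in the sum rate and $0.5$ bit in $R_2$.

\subsection{Proof of Theorem \ref{thm:coop}}\label{app:gapco}
Note that $\nu\le2$, $S_*\le1+2P_1+2P_2$, and $\hf\log d+c=\hf\log W$.

{\flushleft 1) $P_1\le W$}:
Both inner bounds are at least $\hf\log m$, where $m=\max\{1,P_1/\nu\}$. If $P_2\le1$, then $S_*\le3+2P_1\le7m$. If $P_2>1$, then $\nu<\frac32$ and $S_*\le1+4P_1\le7m$. Since \eqref{eq:o1} bounds both $R_1+R_2$ and $R_2$, both gaps are at most $\hf\log7<1.5$.

{\flushleft 2) $P_1>W$}:
By \eqref{eq:two} and \eqref{eq:o3}, the gap in $R_2$ is at most $0.5$. Put $m=\max\{1,P_1/(Q_2+4W)\}$. The inner sum rate is at least $\hf\log(mW/2)$, and
\begin{align*}
S_*\le2(P_1+W)\le2m(Q_2+5W).
\end{align*}
If $Q_2\le3W$, the right side of \eqref{eq:o1} is at most $\hf\log(16mW)$. If $Q_2>3W$, then $S_*/Q_2\le9m$, and the right side of \eqref{eq:o2} is at most $\hf\log(16mW)$. The gap in the sum rate is therefore at most $\hf\log32=2.5$.

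\section{Proofs of Claims \ref{cl:basic} and \ref{cl:balls}}\label{app:claims}
{\flushleft\it Claim \ref{cl:basic}(a)}:
The point $\mb v+j\mb g$ is uniform and independent of $\mb g$, and $(k-j)\mb g$ is uniform for integers $k\ne j$. Hence the points of the progression are uniform and pairwise independent. The number that fall in $\A$ has mean $K\mu(\A)$ and variance at most $K\mu(\A)$. By Chebyshev's inequality, it is zero with probability at most $1/(K\mu(\A))$.

{\flushleft\it Claim \ref{cl:basic}(b)}:
Expand $|\mb x+\mb n|^2/N$. The term $|\mb x|^2/N$ is at most $P$. The term $|\mb n|^2/N$ has mean $\sigma^2$ and variance $2\sigma^4/N$. The cross term has mean zero and variance at most $4P\sigma^2/N$. Now apply Chebyshev's inequality.

{\flushleft\it Claim \ref{cl:balls}}:
Let $V=\vol\B(D)=2^{-Nc}\vol\B(W)$. Draw $J=\lfloor2^{Nc}\rfloor$ centers independently and uniformly from $\B(W)$. A fixed point lies in $\mb b_t+\B(D)$ with probability at most $2^{-Nc}$, so any two of the balls overlap in expected volume at most $2^{-Nc}V$. Subtracting the pairwise overlaps,
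\begin{align*}
\E\vol\A\ge JV-\tfrac12J^22^{-Nc}V\ge\tfrac12JV\ge\tfrac14\vol\B(W).
\end{align*}
Some choice of centers does at least as well as this mean.

\end{document}
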